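# The order of total positivity of beta–gamma products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon found the order of total positivity of the multiplicative convolution kernel of one beta variable times one gamma variable. We find it for a beta variable times any variable whose kernel is totally positive of all orders, in particular times any product of real powers of gamma variables. We also find it for every product or quotient of two beta variables. With $r$ beta factors we locate it within $r$ consecutive integers. The main tool is a new sufficient condition for a function to be a Pólya frequency function of finite order.

## 1. Introduction

A function $f:\mathbb R\to[0,\infty)$ is $\mathrm{PF}_n$ if $\det[f(x_i-y_j)]_{i,j=1}^m\ge0$ for all $m\le n$, $x_1<\dots<x_m$ and $y_1<\dots<y_m$. Let $X>0$ have density $f_X$. The kernel $f_X(x/y)$ is totally positive of order $n$ exactly when the corresponding density of $-\log X$ is $\mathrm{PF}_n$. Put
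$$\operatorname{ord}X=\sup\{n:\ -\log X\text{ has a }\mathrm{PF}_n\text{ density}\}\in\{1,2,\dots,\infty\}.$$

The factors in a product of random variables are always independent. We write $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $\lceil x\rceil_+=\max(\lceil x\rceil,0)$. The beta and gamma variables satisfy
$$\mathbb E\,\mathbf B(a,b)^s=\frac{\Gamma(a+b)\Gamma(a+s)}{\Gamma(a)\Gamma(a+b+s)},\qquad \mathbb E\,\mathbf \Gamma(c)^s=\frac{\Gamma(c+s)}{\Gamma(c)}.$$

### Known results

Schoenberg [Sch] characterized the variables of infinite order. The order of $\mathbf B(a,b)$ is infinite if $b\in\mathbb N$ and is $\lceil b\rceil$ otherwise; see [K], [DM] and [S2, Remark 1].

Simon's staircase theorem [S1] can be written as
$$\operatorname{ord}\big(\mathbf B(a,b)\mathbf \Gamma(c)\big)=\lceil b\rceil+\lceil a+b-c\rceil_+ ,\tag{1}$$
unless $b\in\mathbb N$ or $a+b-c\in\mathbb N_0$, in which case the order is infinite.

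Later, Simon [S2] solved a problem of Karlin by showing that the positive $\alpha$-stable variable has order $\lfloor1/\alpha\rfloor$ when $1/\alpha\notin\mathbb N$. He also treated the related stable and Cauchy kernels. His lower bounds come from factorizations in which every factor already has the required order.

At order two, Bosch and Simon [BS] showed that $\mathbf \Gamma(c)\prod_i\mathbf B(a_i,b_i)$ is hyperbolically completely monotone, and hence has order at least $2$, when $c<\min a_i$. For rational generating functions with simple poles, Grussler and Sepulchre [GS, Theorem 5] gave a necessary condition for finite order in terms of zeros and poles. Recently Sra [Sr] obtained large finite orders, by a perturbation argument, for two densities associated with the reciprocal of the Riemann $\xi$-function.

To my knowledge, the exact order was not known for a beta variable times several gamma variables, or for a product of two beta variables.

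### New results

We consider variables whose Mellin transform has, near the imaginary axis, the form
$$M(s)=\mathbb E X^s=e^{\alpha s+\beta s^2}\,\frac{\prod_j(1+s/z_j)e^{-s/z_j}}{\prod_i(1+s/p_i)e^{-s/p_i}}.\tag{2}$$
Here $\alpha\in\mathbb R$, $\beta\ge0$, the $p_i$ and $z_j$ are nonzero reals with $p_i\ne z_j$, and $\sum p_i^{-2}+\sum z_j^{-2}<\infty$. By the Weierstrass product for $\Gamma$, this class contains all finite products of real powers of beta, gamma and positive stable variables.

We say that $X$ is *of Pólya type* if (2) has no zeros. By Schoenberg's theorem, these are the constants and the variables of infinite order. Examples are products of real powers of gamma, uniform and lognormal variables.

For a zero $\zeta$ of the meromorphic function $M$, let $P(\zeta)$ and $Z(\zeta)$ be the numbers of poles and of zeros of $M$, with multiplicity, in the closed interval between $0$ and $\zeta$. Set
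$$N=\min_\zeta P(\zeta),\qquad N_*=1+\min_\zeta\big(P(\zeta)-Z(\zeta)\big),$$
where minima are understood as infima and $N=N_*=\infty$ if there is no zero. Thus $N$ counts the poles met before the first zero, on the side of the origin where this count is smaller.

**Theorem A.** *Let $X=Y\prod_{i=1}^r\mathbf B(a_i,b_i)^{\theta_i}$, where $r\ge1$, the $\theta_i$ are nonzero reals, and $Y$ is of Pólya type. Let $\rho$ be the larger of the number of positive $\theta_i$ and the number of negative $\theta_i$.*

1. *We have $N-\rho+1\le\operatorname{ord}X\le N$. In particular, $\operatorname{ord}X=N$ when $\rho=1$.*
2. *We also have $\operatorname{ord}X=N$ if all $\theta_i=1$ and the arcs $(a_i,\,a_i+b_i-\lfloor b_i\rfloor]$ are pairwise disjoint modulo $1$.*
3. *Let $b\notin\mathbb N$, and let $z$ be the least element of $a+b+\mathbb N_0$ such that $-z$ is not a pole of $\mathbb EY^s$. Then*
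$$\operatorname{ord}\big(\mathbf B(a,b)Y\big)=\lceil b\rceil+\#\{\text{poles of }\mathbb EY^s\text{ in }(-z,0),\text{ with multiplicity}\}.$$
*The order is infinite if there is no such $z$, or if $b\in\mathbb N$.*

For example, part 3 gives
$$\operatorname{ord}\big(\mathbf B(a,b)\,\mathbf \Gamma(c_1)\cdots\mathbf \Gamma(c_m)\big)=\lceil b\rceil+\sum_{i=1}^m\lceil a+b-c_i\rceil_+,\tag{3}$$
unless $b\in\mathbb N$ or some $a+b-c_i\in\mathbb N_0$, in which case the order is infinite. The case $m=1$ is (1). Combining (1) with the closure of $\mathrm{PF}_n$ under convolution gives only a lower bound, with a maximum in place of the sum.

Quotients of two beta variables are covered by part 1. For products there is a second obstruction.

**Theorem B.** *Let $X=\mathbf B(a,b)\mathbf B(c,d)$, labelled so that $a+b\le c+d$. If $b\notin\mathbb N$ and $a+b-c\notin\mathbb N_0$, then*
$$\operatorname{ord}X=\min\big(\lceil b\rceil+\lceil a+b-c\rceil_+,\ \lfloor b+d\rfloor+1\big).$$

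The excluded cases fall under Theorem A(3). If $b\in\mathbb N$, then $\mathbf B(a,b)$ is of Pólya type. If $k=a+b-c\in\mathbb N_0$, then $X$ has the law of $\mathbf B(a,c+d-a)\mathbf B(c,k)$, where $\mathbf B(c,0)=1$. The classification of products of two beta variables is therefore complete.

Both theorems rest on the next two results.

**Theorem C.** *If $X$ has a density and satisfies (2), then $N_*\le\operatorname{ord}X\le N$.*

The upper bound is a continuous, meromorphic analogue of the necessary condition in [GS]. The lower bound comes from the following criterion, in which CM means completely monotone.

**Theorem D.** *Let $n\ge2$, let $c_1,\dots,c_{n-1}\in(0,\gamma)$, and put $Q(s)=\prod_{i=1}^{n-1}(s+c_i)$. Let $\phi_1,\dots,\phi_r$ be smooth on $(-\gamma,\infty)$, with $\phi_j(0)>0$ and $(Q\phi_j)^{(n)}$ CM on $(-\gamma,\infty)$. Then*
$$\frac1{Q\,\phi_1\cdots\phi_r}$$
*is the Laplace transform of an integrable $\mathrm{PF}_n$ function supported in $[0,\infty)$.*

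A single copy of $Q$ serves all the factors $\phi_j$. For $n=2$ and $r=1$, the theorem is the known log-concavity of scale functions of spectrally negative Lévy processes; see [KKR].

## 2. Standard tools

Write $D=d/dx$ and $W(u_1,\dots,u_m)=\det[u_j^{(i-1)}]_{i,j=1}^m$. Put $H_0=1$ and
$$H_m[f]=W(f^{(m-1)},\dots,f',f)=(-1)^{m(m-1)/2}\det[f^{(i+j)}]_{i,j=0}^{m-1}.$$

**(T1)** $\mathrm{PF}_n$ densities are closed under convolution and affine changes of variable. Gaussian and exponential densities are $\mathrm{PF}_n$ for every $n$. A $\mathrm{PF}_2$ density is log-concave. See [K].

**(T2)** If $\mathrm{PF}_n$ densities, $n\ge2$, converge weakly to an absolutely continuous law, then that law has a $\mathrm{PF}_n$ density.

Indeed, by [CS, Proposition 2] the limit has a log-concave density $f$, and the densities converge to $f$ almost everywhere. Take $f$ right-continuous. Then $\det[f(x_i+\varepsilon-y_j)]\ge0$ for almost every $\varepsilon$, and we let $\varepsilon\downarrow0$.

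**(T3)** If $f$ is smooth and $H_1[f],\dots,H_n[f]>0$ on $\mathbb R$, then $f$ is $\mathrm{PF}_n$ [K, Theorem 2.2.6].

**(T4)** (Fekete's lemma; see [P, Lemma 2.1].) Suppose that, for every $m$, all minors of a square matrix formed from its first $m$ columns and $m$ consecutive rows are positive. Then all minors formed from its first $m$ columns and any $m$ rows are positive.

**(T5)** (Jacobi–Sylvester identities.) For functions $A,B$ and a list of functions $U$,
$$W\big(W(A,U),W(B,U)\big)=W(U)\,W(A,B,U).$$
Also, $H_{m+1}H_{m-1}=(H_m')^2-H_mH_m''$.

We also use Bernstein's theorem, and the fact that $1/\phi$ is CM when $\phi>0$ and $\phi'$ is CM [SSV].

## 3. Proof of Theorem D

The proof is a maximum principle applied at the first zero of $H_n$.

Let $I=(-\gamma,\infty)$. For $n\ge1$, call a smooth function $\phi$ *admissible* for the list $(c_1,\dots,c_{n-1})$ if $\phi(0)>0$ and $(Q\phi)^{(n)}$ is CM on $I$.

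**Lemma 1.** *A function admissible for a list is admissible for every sublist.*

*Proof.* Suppose that $\psi^{(m)}$ is CM on $I$, with $m\ge1$, and that $\psi(-c)=0$ with $-c\in I$. Then
$$\frac{d^{m-1}}{ds^{m-1}}\frac{\psi(s)}{s+c}=\int_0^1\theta^{m-1}\psi^{(m)}\big(-c+\theta(s+c)\big)\,d\theta,$$
which is CM on $I$. Remove the $c_i$ one at a time. ∎

Taking the empty sublist shows that $\phi'$ is CM. Hence $\phi(0)\le\phi(s)\le C(1+s)$ for $s\ge0$, and $1/\phi$ is the Laplace transform of a finite positive measure on $[0,\infty)$.

### A space of test functions

Fix $\ell>0$. Let $\mathcal A$ be the space of functions
$$u(x)=\sum_{k\ge1}\frac{(-1)^{k-1}}{(k-1)!}\,\xi_k\,e^{k\ell x},\qquad x\in\mathbb R,$$
where $(\xi_k)$ is a real sequence of polynomial growth. Let $\mathcal A_+$ be the subset in which all $\xi_k>0$.

For a function $\chi$ of polynomial growth on $[0,\infty)$, define $\chi(D)$ on $\mathcal A$ by $\xi_k\mapsto\chi(k\ell)\xi_k$. These operators commute, and they have the usual meaning when $\chi$ is a polynomial. If $\chi$ is the Laplace transform of a finite measure $\mu$ on $[0,\infty)$, then $\chi(D)u=\mu*u$.

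By the Cauchy–Binet formula, $H_m[u]$ is a power series in $e^{\ell x}$ with first term
$$\prod_{k=1}^m\frac{\xi_k}{(k-1)!}\ \prod_{1\le j<k\le m}\ell^2(k-j)^2\ \cdot e^{\ell x\,m(m+1)/2}.$$
Consequently,
$$H_m[u]>0\ \text{ near }-\infty\quad\text{for every }u\in\mathcal A_+.\tag{4}$$

**Lemma 2.** *Let $m\ge1$ and let $\psi^{(m)}$ be CM on $I$. Suppose that $G\in\mathcal A$ is nonnegative on $(-\infty,x_0]$ and that $G^{(j)}(x_0)=0$ for $0\le j<m$. Then $(-1)^m\psi(D)G(x_0)\ge0$.*

*Proof.* Write $\psi^{(m)}(s)=\int_{[0,\infty)}e^{-su}\,\omega(du)$. The positive measure $\omega$ is finite because $0\in I$. Taylor's formula gives, for $s\ge0$,
$$\psi(s)=\sum_{j<m}\frac{\psi^{(j)}(0)}{j!}s^j+\int\!\!\int_0^1\frac{(1-\theta)^{m-1}}{(m-1)!}\,s^me^{-\theta su}\,d\theta\,\omega(du).$$
Apply this term by term to the absolutely convergent series for $G$. The polynomial part contributes nothing at $x_0$, so
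$$\psi(D)G(x_0)=\int\!\!\int_0^1\frac{(1-\theta)^{m-1}}{(m-1)!}G^{(m)}(x_0-\theta u)\,d\theta\,\omega(du)=\int\frac{G(x_0-u)}{(-u)^m}\,\omega(du).$$
The last integrand is extended to $u=0$ by continuity. The claim follows. ∎

**Lemma 3.** *Let $n\ge1$ and $F\in\mathcal A_+$. Suppose that $H_m[F]>0$ on $\mathbb R$ for $m<n$, but that $H_n[F]$ is not everywhere positive. Then there are $x_0\in\mathbb R$ and a monic polynomial $S$ of degree $n-1$ such that $G=S(D)F$ satisfies*
$$G^{(j)}(x_0)=0\quad(0\le j<n),\qquad G>0\ \text{ on }(-\infty,x_0).$$

*Proof.* Write $H_m=H_m[F]$. By (4), $H_n$ has a first zero $x_0$ and is positive to its left. At $x_0$ the Wronskian matrix of $F^{(n-1)},\dots,F$ is singular. Its last $n-1$ columns are independent, since $H_{n-1}(x_0)\ne0$. This gives $S$ with the required vanishing.

Put $w_k=W(G,F^{(k-1)},\dots,F)$ for $0\le k\le n-1$. Then $w_0=G$, $w_{n-1}=H_n$, and every $w_k$ vanishes at $x_0$. By (T5),
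$$\Big(\frac{w_k}{H_{k+1}}\Big)'=-\frac{H_k\,w_{k+1}}{H_{k+1}^2},\qquad 0\le k\le n-2.$$
So if $w_{k+1}>0$ on $(-\infty,x_0)$, then $w_k>0$ there too. Descending induction gives $G>0$ on $(-\infty,x_0)$. ∎

### An invariant class

Put $Q_k(s)=\prod_{i\le k}(s+c_i)$, with $Q_0=1$. Let $\mathcal C(c_1,\dots,c_{n-1})$ be the set of $f\in\mathcal A_+$ such that
$$H_m[Q_k(D)f]>0\ \text{ on }\mathbb R\qquad\text{for all }k\ge0,\ m\ge1,\ k+m\le n.\tag{5}$$

**Proposition 4.** *If $f\in\mathcal C(c_1,\dots,c_{n-1})$ and $\phi$ is admissible for this list, then $F=(1/\phi)(D)f$ belongs to $\mathcal C(c_1,\dots,c_{n-1})$.*

*Proof.* Clearly $F\in\mathcal A_+$. We use induction on $n$. For $n=1$, $F$ is the convolution of $f>0$ with a nonzero positive measure, so $F>0$.

Let $n\ge2$. We have $f\in\mathcal C(c_1,\dots,c_{n-2})$ and $(D+c_1)f\in\mathcal C(c_2,\dots,c_{n-1})$. By Lemma 1 and the induction hypothesis, $F$ satisfies all the inequalities (5) except possibly $H_n[F]>0$.

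Suppose that this one fails. Take $x_0,S,G$ from Lemma 3 and put
$$g=S(D)f=\phi(D)G.$$
By Lemma 1, $(Q_k\phi)^{(k+1)}$ is CM on $I$. Lemma 2 therefore gives
$$(-1)^kQ_k(D)g(x_0)\le0,\qquad 0\le k\le n-1.\tag{6}$$

Write $f_k=Q_k(D)f$. Since $S$ is monic, $H_n[f]=W(g,f^{(n-2)},\dots,f)$. Row operations allow us to replace $D^k$ by $Q_k(D)$ in row $k$ of this determinant, for $0\le k\le n-1$. Expanding along the first column, we get
$$H_n[f]=\sum_{k=0}^{n-1}(-1)^k\,Q_k(D)g\cdot W(f_{n-1},\dots,\widehat{f_k},\dots,f_0).\tag{7}$$
The hat denotes omission. To put each minor in this form we transposed it and reversed both its rows and its columns, which does not change its value.

Now consider the matrix with rows $(f_i,f_i',\dots,f_i^{(n-1)})$, listed in the order $i=n-1,\dots,0$. Its minors on the first $m$ columns and $m$ consecutive rows are
$$W(f_{k+m-1},\dots,f_k)=H_m[f_k]>0.$$
By (T4), all the Wronskians on the right of (7) are positive. Then (6) and (7) give $H_n[f](x_0)\le0$, contradicting (5) for $f$. ∎

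It remains to find a starting point in $\mathcal C$. Let $g_\ell(x)=\ell\exp(\ell x-e^{\ell x})$. This is a probability density, and it belongs to $\mathcal A_+$.

**Lemma 5.** *$(1/Q)(D)g_\ell\in\mathcal C(c_1,\dots,c_{n-1})$.*

*Proof.* The second identity in (T5) gives, by induction,
$$H_m[g_\ell]=C_m\exp\big(\ell x\,m(m+1)/2-me^{\ell x}\big),\qquad C_m>0.$$
It therefore suffices to show the following: if $v\in\mathcal A_+$ has $H_m[v]>0$ on $\mathbb R$ for all $m$, and $c>0$, then $u=(D+c)^{-1}v\in\mathcal A_+$ has the same property.

Otherwise, take the least $m$ for which $H_m[u]$ is not everywhere positive, and apply Lemma 3 to $u$. The resulting function $G$ satisfies $(-1)^mG^{(m)}(x_0)\ge0$. The function $S(D)v=(D+c)G$ has vanishing derivatives of orders $0,\dots,m-2$ at $x_0$, and its derivative of order $m-1$ there is $G^{(m)}(x_0)$. Hence
$$H_m[v](x_0)=(-1)^{m-1}G^{(m)}(x_0)\,H_{m-1}[v](x_0)\le0,$$
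a contradiction. ∎

*Proof of Theorem D.* The function $1/(Q\phi_1\cdots\phi_r)$ is the Laplace transform of a finite positive measure $\mu$ on $[0,\infty)$. Since $n\ge2$, $\mu$ has an exponential convolution factor, so it is absolutely continuous.

Lemma 5 and $r$ applications of Proposition 4 give $\mu*g_\ell\in\mathcal C(c_1,\dots,c_{n-1})$. By (T3), $\mu*g_\ell$ is $\mathrm{PF}_n$. As $\ell\to\infty$ it converges weakly to $\mu$. After normalizing the mass, (T2) finishes the proof. ∎

## 4. Proof of Theorem C

Note that $M$ is the two-sided Laplace transform of the density of $-\log X$.

### The lower bound

Fix an integer $n$ with $2\le n\le N_*$. Suppose that $M$ has negative zeros. List the positive $z_j$ and the positive $p_i$ in nondecreasing order, with multiplicity. The definition of $N_*$ gives $P(-z_j)\ge n-1+j$, that is,
$$p_{j+n-1}<z_j\qquad\text{for every }j.$$
Put
$$\gamma=z_1,\qquad Q(s)=\prod_{i=1}^{n-1}(s+p_i),\qquad \phi_j(s)=\frac{s+p_{j+n-1}}{s+z_j}.$$
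Then $Q\phi_j$ is a polynomial of degree $n-1$ plus $A_j/(s+z_j)$, where
$$A_j=(p_{j+n-1}-z_j)\prod_{i<n}(p_i-z_j)$$
has sign $(-1)^n$. Hence
$$(Q\phi_j)^{(n)}(s)=\frac{n!\,|A_j|}{(s+z_j)^{n+1}}$$
is CM on $(-\gamma,\infty)$. By Theorem D, every finite product
$$\prod_{j\le r}(1+s/z_j)\Big/\prod_{i\le r+n-1}(1+s/p_i)$$
is the Laplace transform of a $\mathrm{PF}_n$ density.

Positive zeros of $M$ are handled in the same way after replacing $s$ by $-s$. All the remaining factors in (2) correspond to translations, a Gaussian law, and exponential laws or their reflections. By (T1), $M$ is therefore a pointwise limit on $i\mathbb R$ of transforms of $\mathrm{PF}_n$ densities. Lévy's continuity theorem and (T2) give $\operatorname{ord}X\ge n$.

### The upper bound

Suppose that $N<\infty$ and $\operatorname{ord}X\ge N+1$. Replacing $X$ by $1/X$ if necessary, we may assume that $M(-z)=0$ for some $z>0$, and that $M$ has exactly $N$ poles $-p_1,\dots,-p_N$ in $(-z,0)$. Put $R(s)=\prod_{i\le N}(s+p_i)$. Choose $\eta>z$ so that $[-\eta,-z]$ contains no pole.

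We first bound $M$ on vertical lines. Since $|(1+w)e^{-w}|\le e^{|w|^2/2}$, the product in the numerator of (2) has modulus at most $e^{C|s|^2}$. The modulus of the denominator is nondecreasing in $|\operatorname{Im}s|$, so it is bounded below for $|\operatorname{Re}s|\le\eta$, $|\operatorname{Im}s|\ge1$. Thus, for $K>C$, the function $M(s)e^{Ks^2}$ has Gaussian decay in this strip.

The function
$$h(t)=\frac1{2\pi i}\int_{i\mathbb R}M(s)e^{Ks^2+st}\,ds$$
is the density of $-\log X$ convolved with a Gaussian. It is smooth and $\mathrm{PF}_{N+1}$. Moving the contour to $\operatorname{Re}s=-\eta$ gives, for every $j\ge0$,
$$h^{(j)}(t)=E^{(j)}(t)+O(e^{-\eta t}),\tag{8}$$
where $E$ is the sum of the residues at the poles in $(-z,0)$.

A polynomial $q$ satisfies $q(D)E=0$ exactly when $qM$ has no pole in $(-z,0)$, that is, when $R$ divides $q$. So the entries of the row vector $v=(E^{(N-1)},\dots,E)$ form a basis of $\ker R(D)$. We have $v'=vA$ for a real matrix $A$ with eigenvalues $-p_i$. Hence
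$$v(x+T)=v(x)e^{TA},\qquad \|e^{-TA}\|=O(e^{zT})\quad(T\to\infty).$$

Let $u=(h^{(N-1)},\dots,h)$. By (8), $u(x+T)e^{-TA}\to v(x)$ as $T\to\infty$, together with all derivatives in $x$.

For $T>0$ we have $W\big(u(\cdot+T),h\big)\ge0$. To see this, take the minors of $h(x-y)$ of order $N+1$ with $y_{N+1}=0$. Divide by the Vandermonde determinants of the $x_i$ and of $y_1,\dots,y_N$. Then let all $x_i\to x$ and $y_1,\dots,y_N\to-T$.

Multiplying by $\det e^{-TA}>0$ and letting $T\to\infty$, we obtain
$$0\le W(v,h)=W(v)\cdot R(D)h.$$
Since $W(v)$ never vanishes, $k=R(D)h$ does not change sign. (If $N=0$, this just says that $h\ge0$.)

By (8), $k(t)=O(e^{-\eta t})$. Also $k$ is bounded, so $e^{zt}k(t)$ is integrable. Since $RM$ has no pole in $-\eta\le\operatorname{Re}s\le0$,
$$k(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=-z}R(s)M(s)e^{Ks^2+st}\,ds.$$
Fourier inversion shows that $k\not\equiv0$ and that
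$$\int_{\mathbb R}e^{zt}k(t)\,dt=R(-z)M(-z)e^{Kz^2}=0.$$
This is impossible for a continuous function that does not change sign. ∎

## 5. Proof of Theorem A

The number of poles minus the number of zeros of $\Gamma(a+s)/\Gamma(a+b+s)$ in $[-\lambda,0)$ is
$$\kappa_{a,b}(\lambda)=\#\{k\in\mathbb N_0:\ \lambda-b<a+k\le\lambda\}.$$
This function never exceeds $\lceil b\rceil$. It is nondecreasing for $\lambda<a+b$, and it is at least $\lfloor b\rfloor$ for $\lambda\ge a+b$. Therefore, for $\lambda\ge z>0$,
$$\kappa_{a,b}(\lambda)\ \ge\ \min\big(\kappa_{a,b}(z-),\lfloor b\rfloor\big)\ \ge\ \kappa_{a,b}(z-)-1.\tag{9}$$

Let $\kappa(\lambda)$ be the same count for $M$. Then
$$\kappa(\lambda)=\kappa_Y(\lambda)+\sum_{\theta_i>0}\kappa_{a_i,b_i}(\theta_i\lambda),$$
where the count $\kappa_Y$ for $Y$ is nondecreasing.

*Part 1.* If $M$ has negative zeros, let $-z$ be the one nearest to $0$. Then $\kappa(z-)=P(-z)\ge N$. By (9), every negative zero $\zeta$ satisfies
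$$P(\zeta)-Z(\zeta)=\kappa(|\zeta|)\ge N-\rho.$$
The same bound holds for positive zeros by symmetry. Thus $N_*\ge N-\rho+1$, and Theorem C applies.

*Part 2.* Here $M$ has no positive zeros. By (9), $\kappa_{a_i,b_i}$ can fall below $\kappa_{a_i,b_i}(z-)$ on $[z,\infty)$ only if $\kappa_{a_i,b_i}(z-)>\lfloor b_i\rfloor$. In that case $[z-b_i,z)$ contains $\lfloor b_i\rfloor+1$ points of $a_i+\mathbb Z$, so $z$ lies in the $i$-th arc modulo $1$. This happens for at most one $i$. Hence $N_*=N$.

*Part 3.* If $b\in\mathbb N$, or if $z$ does not exist, then $M$ has no zeros. Otherwise $-z$ is its first zero, and
$$N=\kappa_{a,b}(z-)+\kappa_Y(z-)=\lceil b\rceil+\kappa_Y(z-).$$
Apply part 1. ∎

## 6. Proof of Theorem B

Put $z=a+b$, $z'=c+d\ge z$ and $\sigma=b+d$. By the hypotheses, $-z$ is the first zero of $M$, and
$$N=\lceil b\rceil+\lceil z-c\rceil_+\le\lceil b\rceil+\lceil d\rceil<\sigma+2.$$
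Theorem A gives $N-1\le\operatorname{ord}X\le N$. It therefore suffices to prove that $\operatorname{ord}X=N$ if and only if $\sigma\ge N-1$. We may assume that $N\ge2$.

### Necessity

Suppose that $\sigma<N-1$, so that $N-2<\sigma<N-1$. The density $f$ of $-\log X$ is continuous on $(0,\infty)$, and $f(t)\sim Ct^{\sigma-1}$ as $t\downarrow0$.

Suppose that $f$ is $\mathrm{PF}_N$. Letting $\varepsilon\downarrow0$ in $\varepsilon^{1-\sigma}f(\varepsilon t)$ shows that the minors of order $N$ of $(x-y)^{\sigma-1}$ are nonnegative whenever all $x_i>y_j$. Letting the points coalesce gives $H_N[t^{\sigma-1}]\ge0$ on $(0,\infty)$.

However, (T5) gives by induction
$$H_m[t^{\sigma-1}]=t^{m(\sigma-m)}\prod_{j=1}^{m-1}j!\,(\sigma-j)^{m-j}.$$
For $m=N$, exactly one factor is negative, namely the one with $j=N-1$. This is a contradiction.

### Sufficiency

Let $\sigma\ge N-1$.

*Case 1: $\lceil z-c\rceil_+\le\lfloor d\rfloor$.* Since $\kappa_{c,d}(z-)=\lceil z-c\rceil_+$, inequality (9) shows that $\kappa_{c,d}\ge\kappa_{c,d}(z-)$ on $[z,\infty)$. Hence $\kappa\ge N-1$ there. So $N_*=N$, and Theorem C applies.

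*Case 2: $\lceil z-c\rceil_+>\lfloor d\rfloor$.* Then $d\notin\mathbb N$, $\lfloor d\rfloor<z-c\le d$, and $N=\lceil b\rceil+\lceil d\rceil>\sigma$. These conditions, and the value of $N$, are unchanged when $d$ increases slightly. By (T2), we may therefore assume that
$$z<z',\qquad N-1<\sigma<N.$$

Up to a positive constant, $1/M$ equals
$$\psi(s)=\frac{\Gamma(s+z)\Gamma(s+z')}{\Gamma(s+a)\Gamma(s+c)}.$$
This function is analytic for $\operatorname{Re}s>-z$ and has $N$ zeros in $(-z,0)$. We will show that $\psi^{(N)}$ is CM on $(-z,\infty)$. Theorem D then gives $\operatorname{ord}X\ge N$, on taking $Q$ to be the monic polynomial formed from $N-1$ of these zeros and $\phi_1=\psi/Q$.

Gauss's formula for ${}_2F_1$ at $1$ [AAR, Theorem 2.2.2] gives
$$\psi(s)=\sum_{k\ge0}\frac{(a-z')_k(c-z')_k}{k!}\,\frac{\Gamma(s+z)}{\Gamma(s+z+k-\sigma)},$$
with locally uniform convergence for $\operatorname{Re}s>-z$. Euler's beta integral gives
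$$\frac{d^N}{ds^N}\frac{\Gamma(s+z)}{\Gamma(s+z+\tau)}=\frac{(-1)^N}{\Gamma(\tau)}\int_0^\infty u^Ne^{-(s+z)u}(1-e^{-u})^{\tau-1}\,du$$
for $\operatorname{Re}\tau>0$. By analytic continuation in $\tau$, this holds for $\operatorname{Re}\tau>-N$. Taking $\tau=k-\sigma$ and summing, we obtain
$$\psi^{(N)}(s)=\frac{(-1)^N}{\Gamma(-\sigma)}\int_0^\infty u^Ne^{-(s+z)u}(1-e^{-u})^{-\sigma-1}\,y(1-e^{-u})\,du,\tag{10}$$
where
$$y(w)={}_2F_1(a-z',\,c-z';\,-\sigma;\,w).$$
The sum and integral may be interchanged because $\sigma<N$ and the series for $y$ converges absolutely at $w=1$. Indeed, its parameter excess is $z'-z>0$.

For a nonintegral $x>0$, the sign of $\Gamma(-x)$ is $(-1)^{\lceil x\rceil}$. So the constant in front of (10) is positive. By the same rule and Gauss's formula,
$$y(1)=\frac{\Gamma(-\sigma)\,\Gamma(z'-z)}{\Gamma(-b)\,\Gamma(c-z)}>0,$$
since $\lceil\sigma\rceil=N=\lceil b\rceil+\lceil z-c\rceil$. Also $y(0)=1$.

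The hypergeometric equation satisfied by $y$ has the second solution
$$\tilde y(w)=w^{1+\sigma}\,{}_2F_1(1+z-c,\,1+b;\,2+\sigma;\,w).$$
All its parameters are positive, so $\tilde y>0$ on $(0,1)$. The Wronskian of $y$ and $\tilde y$ has constant sign on $(0,1)$, so $y/\tilde y$ is monotone there. This ratio is positive near both endpoints, and hence throughout.

Thus $y>0$ on $(0,1)$, and (10) shows that $\psi^{(N)}$ is CM on $(-z,\infty)$. ∎

## 7. Remarks

**Sign regularity.** In [S1] it is also shown that the kernel is not sign-regular beyond its order of total positivity. The same holds in Theorems A and B. The density $f$ of $-\log X$ tends to $0$ at $\pm\infty$, because this property is preserved by convolution. Choose $t_0$ with $0<f(t_0)<\infty$. As $T\to\infty$,
$$\det[f(t_0+(i-j)T)]_{i,j=1}^m\to f(t_0)^m>0.$$
So minors of any order can have a constant sign only if they are nonnegative.

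**Stable laws.** For the positive $\alpha$-stable variable $\mathbf Z_\alpha$, we have $\mathbb E\,\mathbf Z_\alpha^{-s}=\Gamma(1+s/\alpha)/\Gamma(1+s)$. If $1/\alpha\notin\mathbb N$, then $N=\lfloor1/\alpha\rfloor$. At a zero $-k$ we have $P-Z=\lfloor k/\alpha\rfloor-k\ge N-1$. Hence $N_*=N$, so Theorem C also contains the solution of Karlin's problem in [S2].

**Sharpness and limitations.** The lower bound in Theorem A(1) is attained for every $\rho$. A product of $\rho$ independent copies of $\mathbf B(1,\varepsilon)$, with $\rho\varepsilon<1$, has $N=\rho$. Its order is $1$, because the density of its logarithm is unbounded.

The formula $\min(N,\lfloor\sum b_i\rfloor+1)$ of Theorem B does not extend to three beta factors. For $\mathbf B(1,\frac14)\mathbf B(1,\frac14)\mathbf B(c,1)$ with $c$ large it gives $2$. The true order is $1$, by (T2) and the previous example, since $\mathbf B(c,1)\to1$ as $c\to\infty$. Outside Theorem B, we do not determine the exact order in general when $N_*<N$.
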